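\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathbf{r}}
\newcommand{\col}{\mathbf{c}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\title{Local and nonlocal $(2+1)$-dimensional Maccari systems with arbitrary coefficients and their global solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we solve the Cauchy problem for $(2+1)$-dimensional Maccari systems with any number of components, any nonzero real dispersion coefficients, and any real combination of local, space reversal, and time reversal couplings. Integrability is not assumed. The long waves are prescribed on one line $y=\mathrm{const}$. We prove that initial data of any size in the scale invariant space $L^2$ give a unique global solution, which depends smoothly on the data. Finite mass on each strip $|y|\leq b$ is enough, so line solitons and solitoffs are included. When the total mass is finite and the boundary data are integrable in time, every solution scatters and the wave operators are diffeomorphisms of $L^2$. We also construct solitary waves with arbitrary transverse profiles for every choice of the coefficients.
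\end{abstract}

\section{Introduction}

The Maccari system for $N$ complex short waves $u_k(x,y,t)$ and a real long wave $p(x,y,t)$ reads
\begin{align}
&iu_{k,t}+u_{k,xx}+pu_k=0,\quad k=1,\ldots,N,\label{mac1}\\
&p_y=\sum_{j=1}^N\sigma_j(|u_j|^2)_x,\quad \sigma_j=\pm1.\label{mac2}
\end{align}
For $N=1$ it is the equation of Fokas \cite{Fokas}, and for $N=2$ it is the $3$-component system of Maccari \cite{Maccari}. It is integrable, and many families of exact solutions are known, among them mixed and dark multi-solitons in determinant form \cite{HanChen}, \cite{Xu}.

Pekcan \cite{Pekcan} applied reductions of Ablowitz-Musslimani type \cite{AbMu} to the $3$-component system. Write
\[
u^{\eps}(x,y,t)=u(\eps_1x,\eps_2y,\eps_3t),\qquad \eps=(\eps_1,\eps_2,\eps_3)\in\{1,-1\}^3.
\]
Besides a local system, the reductions give the seven nonlocal systems
\begin{equation}\label{red}
iu_t+u_{xx}+pu=0,\qquad p_y=(\sigma_1|u|^2+\sigma_2|u^{\eps}|^2)_x,\qquad \sigma_2=\eps_1\eps_2\sigma_1.
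\end{equation}
(In \cite{Pekcan} the coefficient of $u_t$ is a constant $a$. It is imaginary for all the solutions found there, and then it can be scaled to $i$.) The main result of \cite{Pekcan} is a list of one- and two-soliton solutions of these systems. For $\eps=(-1,1,-1)$ only the zero solution was obtained. Bayl{\i} and Pekcan \cite{BP} later derived shifted two-place and four-place equations from the $5$-component system, together with one-soliton solutions. Rogue waves of a different, PT-symmetric, Maccari system are given in \cite{Cao}.

These works produce particular solutions. General data have been treated by inverse scattering, for the local equation with $N=1$ by Fokas \cite{Fokas}, and for the related Davey-Stewartson I equation in $L^2$ by Nizhnik \cite{Nizhnik}. That method needs a Lax pair, and hence special coefficients. Without a Lax pair one must deal with the loss of an $x$-derivative in (\ref{mac2}). The elliptic-hyperbolic Davey-Stewartson system has the same loss, and the global results \cite{HH}, \cite{Chihara} for it require small, regular data.

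Here we study the general system
\begin{align}
&iu_{k,t}+d_ku_{k,xx}+p_ku_k=0,\quad k=1,\ldots,N,\label{gen1}\\
&p_{k,y}=\sum_{j=1}^N\ \sum_{\eps\in\{1,-1\}^3}\sigma_{kj}^{\eps}\,(|u_j^{\eps}|^2)_x,\label{gen2}
\end{align}
where $d_k\neq0$ and $\sigma_{kj}^{\eps}$ are \emph{arbitrary} real numbers. It contains (\ref{mac1})-(\ref{mac2}), and also its version in which each short wave has its own dispersion and its own coupling to $p$. It contains (\ref{red}) with or without the relation between $\sigma_1$ and $\sigma_2$. After a translation it contains the shifted equations of \cite{BP} with imaginary $a$ whose reflections have a common centre. We know of no Lax pair for general coefficients. The data are
\begin{equation}\label{data}
u_k(x,y,0)=g_k(x,y),\qquad p_k(x,0,t)=V_k(x,t)\in\R.
\end{equation}
The system is invariant under $u_k\to(\lambda\nu)^{1/2}u_k(\lambda x,\nu y,\lambda^2t)$, $p_k\to\lambda^2p_k(\lambda x,\nu y,\lambda^2t)$ with $\lambda,\nu>0$, so $L^2(\R^2)$ is its critical space. We prove the following for every choice of the coefficients, with no condition on the size of the data.

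\medskip
\noindent\textbf{(i)} If $g_k$ is square integrable on each strip $|y|\leq b$ and $V_k\in L^1_{\mathrm{loc}}(\R_t;L^\infty_x)$, there is a unique solution on all of $\R^3$. It depends smoothly on the data and keeps their regularity in $x$ (Theorem \ref{main}, Corollaries \ref{global} and \ref{regular}).

\smallskip
\noindent\textbf{(ii)} If $g_k\in L^2(\R^2)$ and $V_k\in L^1(\R_t;L^\infty_x)$, the short waves become free as $t\to\pm\infty$. Every free state is reached by exactly one solution (Corollary \ref{scatter}).

\smallskip
\noindent\textbf{(iii)} There are solitary waves, localized in $x$, with any prescribed distribution of mass in $y$ (Theorem \ref{solitary}).
\medskip

To our knowledge these are the first results for large data on Maccari systems that do not use integrability, and the first on the Cauchy problem for the nonlocal systems (\ref{red}).

The idea is to use $y$ as the evolution variable and the long waves, as functions of $(x,t)$, as the unknowns. For fixed $y$, equation (\ref{gen1}) is linear. The solution of $iu_t+u_{xx}+qu=0$, $u(0)=g$, with a real potential $q$ satisfies
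\begin{equation}\label{key}
\big\|(|u|^2)_x\big\|_{L^2_t\dot H_x^{-1/2}}\leq C\big(1+\|q\|_{L^2_t\dot H_x^{-1/2}}\big)\|g\|_{L^2}^2 .
\end{equation}
The same norm appears on both sides, and the growth in $q$ is linear. Hence (\ref{gen2}) is an ordinary differential equation in a Hilbert space, and its solutions cannot blow up.

For $q=0$, (\ref{key}) is due to Ozawa and Tsutsumi \cite{OT}. Hadama \cite{Hadama1}, \cite{Hadama2} recently constructed the propagator for rough potentials, proved the estimate for small $q\in L^2_t\dot H_x^{-1/2}$, and applied it to small solutions of the Calogero-Moser derivative NLS equation. Solving first for the density or potential, and only then for the wave, is also the strategy of \cite{Hadama1} and \cite{LS}. We claim no novelty for the estimate with small $q$. We need it together with uniqueness in a fixed function space, smooth dependence on $q$, and an added bounded potential. For this reason we give a short proof of it, based on the dressing method of Zakharov and Shabat \cite{ZS} (see also \cite{Zhou}).

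The paper is arranged as follows. Section 2 treats the linear short wave equation. In Section 3 we construct the global solutions. We apply them to the reductions of the $3$-component system in Section 4, and we obtain the solitary waves in Section 5.

\section{Dressing method for the short wave equation}

\subsection{Function spaces and free waves}

We write $\|\cdot\|$ and $(u,v)=\int u\bar v\,dx$ for the norm and the inner product of $L^2(\R)$. Let $S(t)=e^{it\partial_x^2}$, and let $Sg$ be the free wave $t\mapsto S(t)g$. We put $\hat f(\xi)=\int e^{-i\xi x}f\,dx$. For $f\in L^1(\R)$, Plancherel's theorem gives
\begin{equation}\label{gag}
[f]^2:=\iint\frac{|f(x')-f(x)|^2}{|x'-x|^2}\,dx'\,dx=\int|\xi|\,|\hat f(\xi)|^2\,d\xi .
\end{equation}
The space $\dot H^{-1/2}$ has the norm $(\int|\xi|^{-1}|\hat q|^2d\xi)^{1/2}$. The pairing $\langle q,f\rangle=\frac1{2\pi}\int\hat q(-\xi)\hat f(\xi)\,d\xi$ is bounded by $\|q\|_{\dot H^{-1/2}}[f]$. It equals $\int qf\,dx$ if $q$ also lies in $L^2$.

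For a closed time interval $I$, bounded or not, let
\[
Y(I)=L^2(I;\dot H^{-1/2}),\qquad Z(I)=L^1(I;L^\infty),\qquad [f]_I^2=\int_I[f(t)]^2\,dt=\|f_x\|_{Y(I)}^2 .
\]
Let $X(I)$ be the Banach space of all $u\in C(I;L^2)$ for which
\[
\|u\|_{X(I)}=\sup_{t\in I}\|u(t)\|+\|u\|_{L^4(I;L^\infty)}+\sup_{\|h\|=1}[u\,\overline{Sh}]_I
\]
is finite. The last term is what gives a meaning to Duhamel's formula for a potential in $Y(I)$.

\begin{definition}\label{deflin}
Let $q\in Y(I)$ and $f\in L^1(I;L^2)$. A \emph{solution} of
\begin{equation}\label{lin}
iu_t+u_{xx}+qu+f=0
\end{equation}
on $I$ is a function $u\in X(I)$ such that, for all $h\in L^2$ and $t_1,t_2\in I$,
\begin{equation}\label{duh}
(u,Sh)\Big|_{t_1}^{t_2}=i\int_{t_1}^{t_2}\Big(\langle q,u\,\overline{Sh}\rangle+(f,Sh)\Big)\,dt .
\end{equation}
\end{definition}

We identify a Hilbert-Schmidt operator $F$ on $L^2(\R)$ with its kernel and write $\|F\|_2$ for its Hilbert-Schmidt norm. The kernel $F(t;x,z)$ of $F(t)=S(t)FS(-t)$ satisfies $\mathcal LF=0$, where
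\[
\mathcal L=i\partial_t+\partial_x^2-\partial_z^2 .
\]
The groups $S(t)$ and $e^{it(\partial_x^2-\partial_z^2)}$ map $L^1$ to $L^\infty$ with norms $O(|t|^{-1/2})$ and $O(|t|^{-1})$. So the Strichartz estimates \cite{KT} give
\begin{equation}\label{str}
\|Sg\|_{L^4(\R;L^\infty)}\leq C\|g\|,\qquad \|F(t;x,z)\|_{L^4(\R^3)}\leq C\|F\|_2 .
\end{equation}
Let $\mathcal F_0$ be the dense set of finite sums of kernels $g(x)\bar h(z)$ with $g,h$ Schwartz functions. The next lemma is the identity of Ozawa and Tsutsumi \cite{OT} in operator form.

\begin{lemma}\label{free}
The map $F\mapsto\Lambda F=2\partial_x\big(F(t;x,x)\big)$ extends from $\mathcal F_0$ to an isomorphism of the Hilbert-Schmidt class onto $Y(\R)$. For all $g,h\in L^2$,
\begin{equation}\label{ot}
[Sg\,\overline{Sh}]_{\R}=\sqrt\pi\,\|g\|\,\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $F(x,z)=(2\pi)^{-2}\iint e^{i(\zeta x-\eta z)}\tilde F(\zeta,\eta)\,d\zeta\,d\eta$, so that $\|\tilde F\|_2=2\pi\|F\|_2$. The Fourier transform in $x$ of $\varrho=F(t;x,x)$ is
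\[
\hat\varrho(\xi,t)=\frac1{2\pi}\int e^{-it\xi(2\eta+\xi)}\tilde F(\eta+\xi,\eta)\,d\eta .
\]
For each $\xi\neq0$ this is a rescaled Fourier transform in $\eta$, up to a phase. Hence $F\mapsto\pi^{-1/2}|\xi|^{1/2}\hat\varrho$ extends to a unitary map of $L^2(\R^2)$. This proves the first claim. Taking $F=g(x)\bar h(z)$ gives (\ref{ot}) for Schwartz functions, and then for all $g,h$ by density.
\end{proof}

In particular $\|Sg\|_{X(\R)}\leq C\|g\|$. The seminorm $[\,\cdot\,]_I$ and the terms in the norm of $X(I)$ obey Minkowski's integral inequality. They do not increase when a function is cut off to a subinterval of time. Therefore, for $s\in I$,
\begin{equation}\label{mink}
\Big\|Sg+i\int_s^tS(t-\tau)f(\tau)\,d\tau\Big\|_{X(I)}\leq C\big(\|g\|+\|f\|_{L^1(I;L^2)}\big).
\end{equation}

\subsection{Small potentials}

Let $\|F\|_2<1/2$, and let $P_x$ be multiplication by the characteristic function of $(-\infty,x)$. Suppressing $t$, we put
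\[
R_x=(1+P_xF(t))^{-1}P_x=P_x(1+F(t)P_x)^{-1},\qquad \row_x=F(t;x,\cdot),\qquad \col_x=F(t;\cdot,x).
\]
The operator norm of $R_x$ is at most $2$. With the notation $f\cdot h=\int fh\,dz$, define
\begin{equation}\label{dress}
(W_Fg)(x,t)=(Sg)(x,t)-\row_x\cdot R_xS(t)g,\qquad n_F=\row_x\cdot R_x\col_x,\qquad Q(F)=\Lambda F-2\partial_xn_F .
\end{equation}
We write $W_F(t)$ for the operator $g\mapsto(W_Fg)(\cdot,t)$.

\begin{lemma}\label{est}
Let $\|F\|_2<1/2$. The operator norm of $W_F(t)-S(t)$ is at most $2\|F\|_2$. For every $g\in L^2$, every interval $I$, and every $w\in X(I)$,
\begin{equation}\label{three}
[n_F]_{\R}\leq C\|F\|_2^2,\qquad [w\,\overline{W_Fg}]_I\leq C\|w\|_{X(I)}\|g\|,\qquad \|W_Fg\|_{X(\R)}\leq C\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Rows and columns.} Take an orthonormal basis $e_j$ of $L^2$ and put $\phi_j=S(Fe_j)$, $\chi_j=S(F^*e_j)$. Then
\[
\row_x\cdot S(t)e_j=\phi_j(x,t),\qquad (\col_x,S(t)e_j)=\bar\chi_j(x,t).
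\]
So $\alpha(x)=\|\row_x\|$ and $\beta(x)=\|\col_x\|$ satisfy $\alpha^2=\sum|\phi_j|^2$ and $\beta^2=\sum|\chi_j|^2$. At each time $\|\alpha\|=\|\beta\|=\|F\|_2$. By (\ref{str}) and the triangle inequality in $L^2_tL^\infty_x$, the $L^4_tL^\infty_x$ norms of $\alpha$ and $\beta$ are at most $C\|F\|_2$. Put
\[
G(x,z)=|F(t;x,z)|+2\alpha(x)\beta(z).
\]
From (\ref{str}) and $\iint\alpha(x)^4\beta(z)^4\,dx\,dz\leq\|F\|_2^4\|\alpha\|_\infty^2\|\beta\|_\infty^2$ we get
\begin{equation}\label{G}
\sup_t\|G\|_{L^2(\R^2)}\leq2\|F\|_2,\qquad \|G\|_{L^4(\R^3)}\leq C\|F\|_2 .
\end{equation}

\emph{Variation of $R_x$.} The two expressions for $R_x$ give
\[
R_{x'}-R_x=(1-R_{x'}F(t))(P_{x'}-P_x)(1-F(t)R_x).
\]
Hence, for $h\in L^2$,
\[
\row_x\cdot(R_{x'}-R_x)h=\int_x^{x'}\big(F(t;x,z)-\row_x\cdot R_{x'}\col_z\big)\big(h(z)-\row_z\cdot R_xh\big)\,dz .
\]
The integrand is bounded by $G(x,z)(|h(z)|+2\|h\|\alpha(z))$, which does not depend on $x'$. Hardy's inequality on each side of $x$ yields
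\begin{equation}\label{hardy}
\int\frac{|\row_x\cdot(R_{x'}-R_x)h|^2}{|x'-x|^2}\,dx'\leq4\int G(x,z)^2\big(|h(z)|+2\|h\|\alpha(z)\big)^2dz .
\end{equation}

\emph{First estimate.} We have $|n_F|\leq2\alpha\beta$, so $n_F(t)\in L^1$. Moreover,
\[
n_F(x')-n_F(x)=\tr\big(R_{x'}(\col_{x'}\otimes\row_{x'}-\col_x\otimes\row_x)\big)+\row_x\cdot(R_{x'}-R_x)\col_x .
\]
The difference inside the trace has rank at most two. Its trace norm is thus at most $\sqrt2$ times its Hilbert-Schmidt norm. So the squared modulus of the first term is at most
\[
8\sum_{j,l}\big|(\phi_j\bar\chi_l)(x')-(\phi_j\bar\chi_l)(x)\big|^2 .
\]
By (\ref{ot}), its integral against $|x'-x|^{-2}dx'\,dx\,dt$ is at most $8\pi\|F\|_2^4$. For the second term we use (\ref{hardy}) with $h=\col_x$. The corresponding integral is at most
\[
4\iiint G(x,z)^2G(z,x)^2\,dz\,dx\,dt\leq4\|G\|_{L^4(\R^3)}^4\leq C\|F\|_2^4 .
\]

\emph{Second estimate.} Let $\phi=Sg$ and $v(x)=\row_x\cdot R_x\phi$, so that $W_Fg=\phi-v$. By definition $[w\bar\phi]_I\leq\|w\|_{X(I)}\|g\|$. Next,
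\[
(\bar wv)(x')-(\bar wv)(x)=\big(\bar w(x')\row_{x'}-\bar w(x)\row_x\big)\cdot R_{x'}\phi+\bar w(x)\,\row_x\cdot(R_{x'}-R_x)\phi .
\]
We integrate the squared moduli against $|x'-x|^{-2}dx'\,dx\,dt$ with $t\in I$. The first term gives at most
\[
4\|g\|^2\sum_j[\bar w\phi_j]_I^2\leq4\|g\|^2\|F\|_2^2\|w\|_{X(I)}^2 .
\]
By (\ref{hardy}), (\ref{G}), and the $L^4_tL^\infty_x$ bounds, the second term gives at most
\[
16\|F\|_2^2\int_I\|w\|_\infty^2\big(\|\phi\|_\infty+2\|g\|\,\|\alpha\|_\infty\big)^2dt\leq C\|w\|_{X(I)}^2\|g\|^2 .
\]

\emph{Third estimate.} We have $|v(x)|\leq2\alpha(x)\|g\|$. This bounds $W_F(t)-S(t)$ and the first two terms of $\|W_Fg\|_{X(\R)}$. The last term is the second estimate with $w=Sh$. Finally, $F(t)$ is continuous in Hilbert-Schmidt norm, and $R_x$ is norm continuous in $t$ uniformly in $x$. So $W_Fg\in C(\R;L^2)$.
\end{proof}

We use the following criterion of Grosse-Erdmann; see \cite[Theorem 3.1]{AN}, applied on complex lines.

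\medskip
\noindent\textbf{(H)} \emph{Let $\Phi$ be a bounded map from an open ball of a complex Banach space to another complex Banach space. If $\ell\circ\Phi$ is holomorphic for every $\ell$ in a set of bounded linear functionals that separates points, then $\Phi$ is holomorphic.}
\medskip

The Neumann series for $R_x$ shows that $(W_F(t)g,h)$, and the integral of $n_F$ against a test function, are convergent power series in $F$. By (H) and Lemma \ref{est}, the maps $F\mapsto W_F$ and $F\mapsto Q(F)$ are holomorphic on $\|F\|_2<1/2$. Their values lie in the bounded operators $L^2\to X(\R)$ and in $Y(\R)$, respectively.

We have $Q(0)=0$, and $Q'(0)=\Lambda$ is an isomorphism. By the inverse function theorem there are $\delta_0>0$ and a holomorphic map $q\mapsto F_q$ such that
\begin{equation}\label{inv}
Q(F_q)=q,\qquad \|F_q\|_2<1/4\qquad\text{for all }\|q\|_{Y(\R)}<\delta_0 .
\end{equation}
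Thus every small potential has the form $Q(F)$.

\begin{lemma}\label{dual}
Let $\|F\|_2<1/2$, $h\in L^2$, and $v=W_Fh$. Then $v$ solves (\ref{lin}) with $q=Q(F)$ and $f=0$. If $u$ solves (\ref{lin}) on $I$ with the potential $\overline{Q(F)}$ and the source $f$, then
\begin{equation}\label{pair}
(u,v)\Big|_{t_1}^{t_2}=i\int_{t_1}^{t_2}(f,v)\,dt,\qquad t_1,t_2\in I.
\end{equation}
\end{lemma}

\begin{proof}
First let $F\in\mathcal F_0$, let $h$ be a Schwartz function, and put $\phi=Sh$, $q=Q(F)$. The kernel $K(x,z)=-F(t;x,z)+\row_x\cdot R_x\col_z$ satisfies
\begin{equation}\label{glm}
K(x,z)+F(t;x,z)+\int_{-\infty}^xK(x,s)F(t;s,z)\,ds=0,
\end{equation}
and
\[
v=\phi+\int_{-\infty}^xK(x,s)\phi(s)\,ds,\qquad q=-2\partial_x\big(K(x,x)\big).
\]
Since $F$ has finite rank, (\ref{glm}) is a finite linear system. Its determinant $\det(1+P_xF(t))$ stays away from zero. So $K$, $v$, and $q$ are smooth in $t$ with values in the Schwartz class.

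Apply $\mathcal L$ to (\ref{glm}), use $\mathcal LF=0$, and integrate by parts twice in $s$. This gives
\[
(\mathcal LK)(x,z)-q(x)F(t;x,z)+\int_{-\infty}^x(\mathcal LK)(x,s)F(t;s,z)\,ds=0 .
\]
Adding $q(x)$ times (\ref{glm}), we see that $\mathcal LK+qK$ solves the homogeneous form of (\ref{glm}). It vanishes because $1+P_xF(t)$ is invertible. The same integration by parts now gives
\[
iv_t+v_{xx}=-q\phi+\int_{-\infty}^x(\mathcal LK)(x,s)\phi(s)\,ds=-qv .
\]
So $v$ satisfies (\ref{duh}). Also $v(t)=S(t)m(t)$ with $m\in C^1(\R;L^2)$ and $S(t)m'(t)=iqv$.

Let $u$ solve (\ref{lin}) with any potential $\tilde q\in Y(I)$ and the source $f$. Use (\ref{duh}) on $[t_1,t_2]$ with the test vector $m(t_1)$. Use it also on $[\tau,t_2]$ with the test vector $m'(\tau)$, and integrate over $\tau\in[t_1,t_2]$. By Fubini's theorem, the sum of the two identities is
\begin{equation}\label{pair2}
(u,v)\Big|_{t_1}^{t_2}=i\int_{t_1}^{t_2}\Big(\langle\tilde q-\bar q,u\bar v\rangle+(f,v)\Big)\,dt .
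\end{equation}

In the general case take $F_n\to F$ with $F_n\in\mathcal F_0$, and Schwartz functions $h_n\to h$. Then $Q(F_n)\to Q(F)$ in $Y(\R)$ and $v_n=W_{F_n}h_n\to v$ in $X(\R)$. So (\ref{duh}) passes to the limit. By Lemma \ref{est}, $[u\bar v_n]_I$ is bounded. Hence (\ref{pair2}), with $\tilde q=\overline{Q(F)}$ and $q=Q(F_n)$, tends to (\ref{pair}).
\end{proof}

\subsection{Real potentials of any size}

From now on $0<T\leq\infty$ and $I=[-T,T]\cap\R$. If $T=\infty$, the value of $S(-t)u(t)$ at $t=\pm\infty$ means its limit in $L^2$. We consider
\begin{equation}\label{linV}
iu_t+u_{xx}+(q+V)u=0,
\end{equation}
that is, (\ref{lin}) with $f=Vu$. The term $V$ is needed because the long wave of a soliton has nonzero mean, and so does not belong to $\dot H^{-1/2}$.

\begin{proposition}\label{linear}
Fix $t_0\in[-T,T]$. For all real $q\in Y(I)$, real $V\in Z(I)$, and $g\in L^2$, equation (\ref{linV}) has exactly one solution $u=U(q,V)g$ with $S(-t_0)u(t_0)=g$. It has the following properties.

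\smallskip
\noindent\textbf{(a)} For each $t\in[-T,T]$ the map $g\mapsto S(-t)u(t)$ is unitary.

\smallskip
\noindent\textbf{(b)} With an absolute constant $C$,
\begin{equation}\label{lingrowth}
\big\|(|u|^2)_x\big\|_{Y(I)}\leq C\big(1+\|V\|_{Z(I)}^{1/2}+\|q\|_{Y(I)}\big)\|g\|^2 .
\end{equation}

\noindent\textbf{(c)} Put $D(q,V)[g,h]=\partial_x\big(U(q,V)g\;\overline{U(q,V)h}\big)$. The operator $U(q,V):L^2\to X(I)$ and the sesquilinear map $D(q,V):L^2\times L^2\to Y(I)$ are $C^\infty$ functions of $(q,V)$ in norm. They and their first derivatives are bounded on bounded sets.
\end{proposition}

\begin{proof}
\emph{Step 1: existence for small potentials.} Let $3\delta=\min(\delta_0,1/6)$. Let $J\subset I$ be a closed interval and $s\in J$. In this step $q$ and $V$ may be complex, with $\|q\|_{Y(J)},\|V\|_{Z(J)}<3\delta$. Extend $q$ by zero outside $J$ and put $W=W_{F_q}$. By (\ref{inv}) and Lemma \ref{est}, the norms of $W(t)$ and $W(t)^{-1}$ are at most $3/2$ and $2$. So the equation
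\[
m(t)=W(s)^{-1}g+i\int_s^tW(\tau)^{-1}V(\tau)W(\tau)m(\tau)\,d\tau
\]
is solved by a Neumann series, and $\|m(s)\|+\|m'\|_{L^1(J;L^2)}\leq C\|g\|$. Put
\[
u(t)=W(t)m(t)=W(t)m(s)+\int_s^tW(t)m'(\tau)\,d\tau .
\]
This is a superposition of functions $Wh$, each cut off to a time interval. Lemma \ref{est} and Minkowski's inequality give
\begin{equation}\label{short}
\|u\|_{X(J)}\leq C\|g\|,\qquad [w\bar u]_J\leq C\|w\|_{X(J)}\|g\|\quad\text{for } w\in X(J).
\end{equation}
By Lemma \ref{dual}, (\ref{duh}) holds without a source for $Wm(s)$ on $[s,t]$ and for $Wm'(\tau)$ on $[\tau,t]$. We integrate the latter identity in $\tau$, add the former, and use $W(\tau)m'(\tau)=iVu(\tau)$. This shows that $u$ solves (\ref{linV}) on $J$ with $u(s)=g$.

Write $u=U_J(q,V)g$. By (\ref{short}), the operator $U_J(q,V)$ and the sesquilinear map
\[
(g,h)\mapsto\partial_x\big(U_J(q,V)g\;\overline{U_J(\bar q,\bar V)h}\big)\in Y(J)
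\]
are bounded uniformly in $(q,V)$. By construction, their values paired with test functions are holomorphic in $(q,V)$. By (H) both maps are holomorphic. By Cauchy's estimate their first derivatives are bounded for $\|q\|_{Y(J)},\|V\|_{Z(J)}\leq2\delta$.

\emph{Step 2: uniqueness and unitarity.} Now let $q$ and $V$ be real and as small as in Step 1. For any solution $u$ on $J$, (\ref{pair}) gives
\[
W(t)^*u(t)=W(s)^*u(s)+i\int_s^tW^*Vu\,d\tau .
\]
If $u(s)=0$, Gronwall's inequality gives $u=0$. Next, (\ref{pair}) with $u=Wg$ and $f=0$ shows that $W(t)^*W(t)$ does not depend on $t$. So the solution of Step 1 satisfies
\[
\frac d{dt}\|u\|^2=2\,\mathrm{Re}\,(Wm',Wm)=2\,\mathrm{Re}\,(iVu,u)=0 .
\]
We can solve from any initial time in $J$, so $u(s)\mapsto u(t)$ is unitary.

\emph{Step 3: large potentials.} Divide $I$ into
\[
n\leq2+\delta^{-2}\|q\|_{Y(I)}^2+\delta^{-1}\|V\|_{Z(I)}
\]
intervals $J_l$ on which both norms are at most $\delta$, with $0$ as a point of division. Solving successively from $t=0$, we get a unique solution on $I$ with given $u(0)$. Its $L^2$ norm is the same at every point of division. So (\ref{short}) holds on every $J_l$ with the same right-hand side, and
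\[
[\,|u|^2]_I^2=\sum_l[\,|u|^2]_{J_l}^2\leq Cn\|u(0)\|^4 .
\]
This is (\ref{lingrowth}) for $t_0=0$. The same division serves for all potentials within distance $\delta$ of $(q,V)$. On each $J_l$, the maps $U$ and $D$ are those of Step 1 composed with at most $n$ unitary operators, which are also given by Step 1. This proves (c) for $t_0=0$.

Finally, (\ref{duh}) gives
\[
\|S(-t_2)u(t_2)-S(-t_1)u(t_1)\|\leq\big(\|q\|_{Y([t_1,t_2])}+\|V\|_{Z([t_1,t_2])}\big)\|u\|_{X(I)} .
\]
So, if $T=\infty$, the unitary operators $\Omega(t):u(0)\mapsto S(-t)u(t)$ converge in norm as $t\to\pm\infty$, and their limits are unitary. The map $u\mapsto S(-t_0)u(t_0)$ is bounded and linear on the closed subspace of $X(I)$ where it is defined. Hence $\Omega(t_0)$ also has the properties listed in (c). Taking $u(0)=\Omega(t_0)^*g$ completes the proof.
\end{proof}

The change of variable $t\to d_kt$ carries all of this over to the equation $iu_t+d_ku_{xx}+(q+V)u=0$. We write $S_k(t)=S(d_kt)$, $X_k$, $U_k$, and $D_k$ for the corresponding objects. The constants now depend on $d_k$.

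\section{Global solutions of the local and nonlocal systems}

\subsection{Existence and uniqueness}

Let $0<b\leq\infty$. We regard $B=[-b,b]$ as a compact interval, with the points $\pm\infty$ included if $b=\infty$. The region $\R\times B\times I$ is invariant under all eight reflections.

\begin{definition}\label{defsol}
A \emph{solution} of (\ref{gen1})-(\ref{gen2}) on $\R\times B\times I$ with real boundary values $V_k\in Z(I)$ consists of functions $u_k\in L^2(B;X_k(I))$ and $p_k=V_k+q_k$, with real $q_k\in C(B;Y(I))$, that have two properties. For almost every $y$, equation (\ref{gen1}) holds in the sense of Definition \ref{deflin}. For every $y$, as distributions in $(x,t)$,
\begin{equation}\label{qint}
q_k(y)=\sum_{j,\eps}\sigma_{kj}^{\eps}\,\partial_x\int_0^y|u_j^{\eps}|^2\,dy' .
\end{equation}
\end{definition}

By dominated convergence, such $u_k$ are continuous in $t$ with values in $L^2(\R\times B)$. Solutions in the usual sense are covered by this definition, as the next lemma shows.

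\begin{lemma}\label{usual}
Let $T<\infty$. Suppose that $u_k\in C(I;L^2(B;H^1(\R)))$ satisfy (\ref{gen1}) as distributions, with $p_k=V_k+q_k$ and $q_k$ given by (\ref{qint}). Then they form a solution in the sense of Definition \ref{defsol}.
\end{lemma}

\begin{proof}
The space $H^1(\R)$ is an algebra. So the integrals in (\ref{qint}) are continuous on $B\times I$ with values in $H^1$, and $q_k$ is continuous with values in $L^2\cap\dot H^{-1/2}$. Therefore $p_ku_k$ lies in $L^1(I;L^2(\R\times B))$, which is contained in $L^2(B;L^1(I;L^2))$. The usual Duhamel formula holds for almost every $y$. It gives $u_k\in L^2(B;X_k(I))$ by (\ref{mink}), and it gives (\ref{duh}).
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $d_k\neq0$ and $\sigma_{kj}^{\eps}$ be real. Let $b,T\in(0,\infty]$ and $t_0\in[-T,T]$. For all $g_k\in L^2(\R\times B)$ and all real $V_k\in Z(I)$, the system (\ref{gen1})-(\ref{gen2}) has exactly one solution on $\R\times B\times I$ with boundary values $V_k$ and $S_k(-t_0)u_k(t_0)=g_k$. It has the following properties.

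\smallskip
\noindent\textbf{(a)} For almost every $y$ and all $t\in I$, $\int|u_k(x,y,t)|^2dx=\int|g_k(x,y)|^2dx$.

\smallskip
\noindent\textbf{(b)} Put $A=1+\max_k\|V_k\|_{Z(I)}^{1/2}$ and $M(r)=\sum_k\iint_{|y|\leq r}|g_k|^2\,dx\,dy$. Then
\begin{equation}\label{bound}
\|p_k(y)-V_k\|_{Y(I)}\leq A\big(e^{C_1M(|y|)}-1\big),
\end{equation}
where $C_1$ depends only on the coefficients.

\smallskip
\noindent\textbf{(c)} The map $(g,V)\mapsto(u,p-V)$, with values in the spaces of Definition \ref{defsol}, is $C^\infty$. It is Lipschitz on bounded sets.
\end{theorem}

\begin{proof}
\emph{Reduction to an equation in $y$.} By Proposition \ref{linear}, every solution satisfies
\begin{equation}\label{ufromq}
u_k(y)=U_k(q_k(y),V_k)\,g_k(y)
\end{equation}
for almost every $y$. This gives (a). Let $(\Pi_\eps f)(x,t)=\eps_1f(\eps_1x,\eps_3t)$, which is an isometry of $Y(I)$. Then (\ref{qint}) becomes $q=\Gamma(q)$, where
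\begin{equation}\label{fix}
\Gamma(q)_k(y)=\sum_{j,\eps}\sigma_{kj}^{\eps}\int_0^y\Pi_\eps D_j\big(q_j(\eps_2s),V_j\big)\big[g_j(\eps_2s),g_j(\eps_2s)\big]\,ds .
\end{equation}
Here $q$ ranges over the real elements of $C(B;Y(I))^N$. The integrand is a continuous function of the measurable pair $(q_j(\eps_2s),g_j(\eps_2s))$, and its norm is at most a constant times $\|g_j(\eps_2s)\|^2$. So the integral is a Bochner integral in $Y(I)$. Conversely, if $q=\Gamma(q)$, then (\ref{ufromq}) defines an element of $L^2(B;X_k(I))$ for the same reasons, and we obtain a solution. It remains to study the fixed points of $\Gamma$.

\emph{A priori bound.} For $0\leq r\leq b$ put
\[
|q|_r=\max_{k,\pm}\|q_k(\pm r)\|_{Y(I)},\qquad \mu(r)=\sum_k\big(\|g_k(r)\|^2+\|g_k(-r)\|^2\big).
\]
Then $M(r)=\int_0^r\mu\,ds$. By (\ref{lingrowth}),
\begin{equation}\label{volt1}
|\Gamma(q)|_r\leq C_1\int_0^r\big(A+|q|_s\big)\mu(s)\,ds .
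\end{equation}
Let $\mathcal K$ be the closed bounded set of all $q$ with $|q|_r\leq A(e^{C_1M(r)}-1)$ for every $r$. By (\ref{volt1}), $\Gamma$ maps $\mathcal K$ into itself. By Gronwall's inequality, every fixed point lies in $\mathcal K$. This gives (b).

\emph{Fixed point.} By Proposition \ref{linear}(c) there is a constant $L$, bounded for bounded data, such that
\begin{equation}\label{volt2}
|\Gamma(q)-\Gamma(\tilde q)|_r\leq L\int_0^r|q-\tilde q|_s\,\mu(s)\,ds,\qquad q,\tilde q\in\mathcal K .
\end{equation}
By induction, $\Gamma^n$ has Lipschitz constant at most $(LM(b))^n/n!$ on $\mathcal K$. It is a contraction for large $n$, so $\Gamma$ has exactly one fixed point.

\emph{Dependence on the data.} Since $B$ is compact, composition with the $C^\infty$ maps $U_k$ and $D_k$ is a $C^\infty$ operation on continuous functions on $B$. The other operations in (\ref{ufromq}) and (\ref{fix}) are bounded and real multilinear. So $\Gamma$ is a $C^\infty$ function of $(q,g,V)$, with first derivatives bounded on bounded sets. At the fixed point, $\partial_q\Gamma$ satisfies the linear version of (\ref{volt2}). Hence $1-\partial_q\Gamma$ has an inverse of norm at most $e^{LM(b)}$. By the implicit function theorem and uniqueness, $q$ is a $C^\infty$ function of $(g,V)$, and its derivative is bounded on bounded sets. By (\ref{ufromq}) the same holds for $u$. This proves (c).
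\end{proof}

\begin{corollary}\label{global}
Let $g_k$ be square integrable on every strip $|y|\leq b<\infty$, and let $V_k\in L^1_{\mathrm{loc}}(\R;L^\infty)$ be real. Then the problem (\ref{gen1})-(\ref{data}) has a unique solution on $\R^3$, in the sense that Definition \ref{defsol} holds for all finite $b$ and $T$.
\end{corollary}

\begin{proof}
The restriction of a solution to smaller $b$ and $T$ is again a solution. By uniqueness, the solutions of Theorem \ref{main} with $t_0=0$ agree on their common domains.
\end{proof}

\begin{remark}
If no reflection of $y$ occurs in (\ref{gen2}), the long waves may be prescribed on any other line $y=\mathrm{const}$. For finite total mass they may also be prescribed at $y=-\infty$. The proof is the same, with the integrals and the mass measured from that line.
\end{remark}

\subsection{Scattering and regularity}

\begin{corollary}\label{scatter}
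Let $V_k\in L^1(\R;L^\infty)$ be real; for instance $V_k=0$. For every $g\in L^2(\R^2)^N$ there are $g^\pm\in L^2(\R^2)^N$ such that the solution of (\ref{gen1})-(\ref{data}) satisfies
\[
\lim_{t\to\pm\infty}\big\|u_k(t)-e^{id_kt\partial_x^2}g_k^\pm\big\|_{L^2(\R^2)}=0 .
\]
The maps $g\mapsto g^\pm$ and $g^-\mapsto g^+$ are $C^\infty$ diffeomorphisms of $L^2(\R^2)^N$ onto itself.
\end{corollary}

\begin{proof}
Take $b=T=\infty$ and $t_0=0$ in Theorem \ref{main}. For almost every $y$ the limits exist by Proposition \ref{linear}(a). They exist in $L^2(\R^2)$ by Theorem \ref{main}(a) and dominated convergence. They depend smoothly on $g$ by Theorem \ref{main}(c). The same theorem with $t_0=\pm\infty$ provides the smooth inverse maps.
\end{proof}

\begin{corollary}\label{regular}
In Theorem \ref{main}, suppose that $\partial_x^lg_k\in L^2(\R\times B)$ for $l\leq m$ and $\partial_x^lV_k\in Z(I)$ for $l\leq m+1$. Then, for $l\leq m$, $\partial_x^lu_k$ is a bounded continuous function of $t\in I$ with values in $L^2(\R\times B)$. This includes the case $T=\infty$.
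\end{corollary}

\begin{proof}
Add the unknowns $u_k(-x,y,t)$ and $p_k(-x,y,t)$. The enlarged family solves a system of the form (\ref{gen1})-(\ref{gen2}) with $2N$ short waves and no reflection of $x$. So we may assume that the system is invariant under translations in $x$. By uniqueness, the data translated by $h$ give the solution translated by $h$. The translated data are $C^m$ functions of $h$. By Theorem \ref{main}(c), so is $h\mapsto u_k(\cdot+h,\cdot,\cdot)\in L^2(B;X_k(I))$. Its derivatives at $h=0$ are the functions $\partial_x^lu_k$.
\end{proof}

\section{Local and nonlocal reductions of the $3$-component system}

Each of the systems (\ref{red}) is a case of (\ref{gen1})-(\ref{gen2}) with $N=1$, so Section 3 applies to it directly. We now relate its solutions to those of the $3$-component system
\begin{equation}\label{threecomp}
iu_t+u_{xx}+pu=0,\qquad iv_t+v_{xx}+pv=0,\qquad p_y=(\sigma_1|u|^2+\sigma_2|v|^2)_x .
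\end{equation}
Let $(u,v,p)$ be the solution of (\ref{threecomp}) given by Corollary \ref{global}, with $p(x,0,t)=V(x,t)$.

\medskip
\noindent\textbf{(a) Local reduction.} Suppose that $v=\rho u$ at $t=0$, where $\rho$ is a real constant. For almost every $y$, the function $v-\rho u$ solves (\ref{linV}) with zero data. So $v=\rho u$ for all $t$.

\medskip
\noindent\textbf{(b) Nonlocal reductions.} Let $\sigma_2=\eps_1\eps_2\sigma_1$ and $\rho=\pm1$. Put $w^\sharp=w^\eps$ if $\eps_3=1$, and $w^\sharp=\overline{w^\eps}$ if $\eps_3=-1$. This operation takes free waves to free waves, so it preserves our function spaces. Since
\[
(p^\eps)_y=\eps_1\eps_2\big(\sigma_1|u^\eps|^2+\sigma_2|v^\eps|^2\big)_x=\big(\sigma_1|v^\sharp|^2+\sigma_2|u^\sharp|^2\big)_x,
\]
the triple $(\rho v^\sharp,\rho u^\sharp,p^\eps)$ also solves (\ref{threecomp}). Suppose that $V(\eps_1x,\eps_3t)=V(x,t)$ and that $v=\rho u^\sharp$ at $t=0$. Then the two triples have the same data, and uniqueness gives
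\[
v=\rho u^\sharp,\qquad p=p^\eps\qquad\text{on }\R^3 .
\]
So the reduction is preserved in time, and $(u,p)$ is the unique solution of (\ref{red}) with its data.

\medskip
In particular, all seven systems (\ref{red}) have a global solution for every initial value of $u$ with finite mass on strips. This includes the case $\eps=(-1,1,-1)$, for which no nonzero solution was found in \cite{Pekcan}. By Lemma \ref{usual}, the nonsingular solitons of \cite{Pekcan} that decay in $x$ are among our solutions. By Theorem \ref{main}(c), a small change of their data produces a proportionally small change of the solution, on every strip $|y|\leq b$ and every bounded time interval.

\section{Solitary wave solutions of the local and nonlocal systems}

By Corollary \ref{scatter}, every solution of finite mass disperses when the boundary values vanish. We now show that a potential well on the line $y=0$ supports solitary waves, whatever the coefficients are.

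We recall some standard facts on one-dimensional Schr\"odinger operators \cite{Kato}, \cite{Teschl}. For real $w\in L^1(\R)$, the operator $-\partial_x^2-w$, defined by its form on $H^1$, has essential spectrum $[0,\infty)$. If $\int w\,dx>0$, the form is negative on $e^{-\nu|x|}$ for small $\nu>0$. The bottom of the spectrum is then a simple eigenvalue $-\kappa[w]^2<0$. Its normalized eigenfunction $\psi[w]$ can be chosen positive, and it decays exponentially. By perturbation theory for a simple isolated eigenvalue, $\kappa[w]$ and $\psi[w]\in H^1$ are locally Lipschitz functions of $w\in L^1$.

\begin{theorem}\label{solitary}
Let $d_k\neq0$ and $\sigma_{kj}^{\eps}$ be real. Let $V_k(x)$ be real functions in $L^1\cap L^\infty$ with $d_k\int V_k\,dx>0$, and let $\gamma_k\in L^2_{\mathrm{loc}}(\R)$. Then (\ref{gen1})-(\ref{gen2}) has a solution on $\R^3$ in which $p_k=p_k(x,y)$ does not depend on $t$, $p_k(x,0)=V_k(x)$, and
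\begin{equation}\label{standing}
u_k(x,y,t)=\gamma_k(y)\,e^{id_k\kappa_k(y)^2t}\,\psi_k(x,y).
\end{equation}
Here $\kappa_k(y)=\kappa[p_k(\cdot,y)/d_k]$ and $\psi_k(\cdot,y)=\psi[p_k(\cdot,y)/d_k]$.
\end{theorem}

\begin{proof}
The functions (\ref{standing}) satisfy (\ref{gen1}) by the eigenvalue equation. Equation (\ref{gen2}) becomes
\begin{equation}\label{ode}
p_k(x,y)=V_k(x)+\sum_{j,\eps}\sigma_{kj}^{\eps}\int_0^y|\gamma_j(\eps_2s)|^2\,\partial_x\big(\psi_j(\eps_1x,\eps_2s)^2\big)\,ds .
\end{equation}
This is an ordinary differential equation in $r\geq0$ for the $2N$ unknowns $p_k(\cdot,\pm r)\in L^1$. It is posed on the open set where $d_k\int p_k\,dx>0$. Its right-hand side is a sum of locally Lipschitz vector fields with locally integrable coefficients. So it has a unique maximal solution. The integrand is an $x$-derivative, so $\int p_k\,dx$ is constant.

For $\psi=\psi[w]$ we have $\|\psi\|_\infty^2\leq\|\psi\|\,\|\psi_x\|=\|\psi_x\|$, and therefore
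\[
\|\psi_x\|^2\leq\int w\psi^2\,dx\leq\|w\|_{L^1}\|\psi_x\| .
\]
Hence $\|\psi_x\|\leq\|w\|_{L^1}$ and $\|(\psi^2)_x\|_{L^1}\leq2\|w\|_{L^1}$. Once more the growth is linear.

Suppose that the maximal interval had a finite end. By Gronwall's inequality the solution would be bounded on it, and so its derivative would be integrable. The solution would then have a limit at the end. This limit has the same integrals $\int p_k\,dx$, so it lies in the open set, and the solution could be continued. Thus (\ref{ode}) is solvable for all $y$.

The norms $\|\psi_k(\cdot,y)\|_{H^1}$ are locally bounded in $y$. So Lemma \ref{usual} applies for all finite $b$ and $T$.
\end{proof}

In both examples below $N=1$, $d_1=1$, and $V=2\kappa^2\sech^2(\kappa x)$ with $\kappa>0$. We try
\begin{equation}\label{ansatz}
p=2\kappa^2\sech^2\big(\kappa(x+\theta(y))\big),\qquad u=\sqrt{\kappa/2}\;\gamma(y)\,e^{i\kappa^2t}\sech\big(\kappa(x+\theta(y))\big),
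\end{equation}
with $\theta(0)=0$. Here $\psi^2=p/(4\kappa)$.

\medskip
\noindent\textbf{Example 1.} Take (\ref{red}) with $\eps=(1,-1,\pm1)$, so that $\sigma_2=-\sigma_1$. Define $\theta$ by
\[
4\kappa\,\theta'(y)=\sigma_1\big(|\gamma(y)|^2-|\gamma(-y)|^2\big).
\]
Then $\theta$ is even, and (\ref{ansatz}) solves (\ref{ode}) for every $\gamma$. For $\kappa=\sigma_1=1$ and $|\gamma|^2=1+\tanh y$ we get $\theta=\frac12\ln\cosh y$. Up to a translation in $x$, these are the profiles of the solitoff and the V-type wave in \cite[Example 2]{Pekcan}. Theorem \ref{solitary} shows that a solitary wave with the same $\gamma$ still exists when $\sigma_2\neq-\sigma_1$.

\medskip
\noindent\textbf{Example 2.} Take (\ref{red}) with $\eps=(-1,1,\pm1)$, so that $\sigma_2=-\sigma_1$. For $\theta=0$ the two densities cancel, and (\ref{ansatz}) is a solution for every $\gamma$. So the two systems for which \cite{Pekcan} found no one-soliton solution do have solitary waves. In this example the long wave does not depend on $y$.

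\section{Conclusion}

In this work we passed from particular soliton solutions of the local and nonlocal Maccari systems to the solution of their Cauchy problem. For all real coefficients, integrable or not, data of any size with finite mass on strips give a unique global solution. Solutions of finite mass scatter when the boundary values are integrable in time, and stationary wells on the boundary line support solitary waves. The proofs use two features of the system: the long wave is determined outward from one line, and the density of a short wave grows at most linearly with its real potential.

Some cases are outside this method. If the coefficient $a$ of \cite{Pekcan} is not imaginary, or if $|u^\eps|^2$ is replaced by $u\,\overline{u^\eps}$, the mass on a line need not be conserved, and the proof of (\ref{lingrowth}) fails. Waves on a nonzero background in $x$ are not covered either. It would also be interesting to find the behaviour for large $t$ of general solutions over a stationary well, and to decide whether the waves of Theorem \ref{solitary} are asymptotically stable.

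\end{document}
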